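\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{{\cal D}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\title{Corner, Edge and Bulk Nucleation in a 2D Elastic Solid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that surface nucleation occurs in the Reid--Gooding theory of a
two--dimensional martensitic transition. A large, free polygon with an
unstable parent phase is released from weak random displacements, and evolves
under the full nonlinear dynamics, with inertia and viscosity. Our results
establish (i) that the transformation begins at the corners, then along the
edges, and last in the interior, for all admissible material constants and all
corner angles up to $120^\circ$, and (ii) that the edges select a pattern and a
length scale different from those of the bulk. The growth rate and the profile
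at an edge are found in closed form, and the three onset times are determined
to leading order by the corresponding rates.
\end{abstract}

The pattern left behind by a structural phase transformation depends on where
the transformation starts. In a martensite the order parameter is a strain, so
no region can transform without setting its surroundings in motion. A free
boundary removes part of these surroundings, and can therefore act as a
preferred site even when the crystal is perfect and has no surface energy.

The importance of inertia, and of the boundary, was first seen in
one--dimensional models \cite{BG,RG94}. Reid and Gooding \cite{RG} then
integrated a triangular--to--oblique transition in a free diamond. In the run
they reported, the corners transformed first, the edges next and the interior
last. They explained this order qualitatively, and obtained a length scale from
the linear instability of a bulk shear wave. Later studies of this symmetry
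concentrated on domain textures and on the bulk equations of motion
\cite{CJ,Look}. The rigorous results known to us on the advantage of corners
are static, and concern energy barriers or local minimality \cite{KKO,BeG,BK}.
For diffusive phase separation, surface modes at a flat boundary are known from
linear analysis and simulation \cite{FMD,TK}; those of Tang and Karma \cite{TK}
outgrow the bulk modes because the surface relaxes misfit stress. Selection of
a bulk wavelength has been proved for several nonlinear diffusive equations
\cite{MW,GH}.

In this paper we derive the sequence observed in Ref.~\cite{RG} from the
nonlinear equation of motion, and make it quantitative. The bulk dispersion
relation turns out to miss the fastest instabilities of the system. The edge
problem can be solved exactly, by extending an inequality of Hardy and
Littlewood to the shear strain of a half--plane, and its solution provides
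trial fields which show that corners are faster still. We then prove that each
region keeps its own rate even after faster regions have become nonlinear.
To our knowledge the edge and corner results, and the nonlinear statements,
are new.

The dynamical variable is the displacement, written as $u=u_x+iu_y$. The
dilation and the two shear strains are
\begin{equation}
e=u_{x,x}+u_{y,y},\qquad \eps=e_2+ie_3=\DD u,\qquad
\DD=\partial_x+i\partial_y .
\end{equation}
We write $e[\phi]$ and $\eps[\phi]$ for the strains of another field $\phi$.
Normalizing $e$ or $\eps$ differently only rescales the coefficients below.
The kinetic, potential and dissipative densities are those of Ref.~\cite{RG},
\begin{align}
{\cal T}&=\tfrac12\rho|\dot u|^2,\qquad
{\cal R}=\tfrac12\gamma_A\dot e^2+\tfrac12\gamma_B|\dot\eps|^2,\nonumber\\
{\cal V}&=\tfrac12Ae^2+\tfrac12B|\eps|^2-\tfrac13C\,{\rm Re}\,\eps^3
+\tfrac14D|\eps|^4+\tfrac12g_1|\nabla e|^2+\tfrac12g_2|\nabla\eps|^2 .
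\end{align}
We allow any $B<0$, $A\ge0$ and real $C$, and any positive
$\rho,D,g_1,g_2,\gamma_A,\gamma_B$. This includes the values used there.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the real $L^2$ product and norm, and let
\[
r(u)=\gamma_A\|e\|^2+\gamma_B\|\eps\|^2,\qquad
a(u)=A\|e\|^2+B\|\eps\|^2+g_1\|\nabla e\|^2+g_2\|\nabla\eps\|^2 .
\]
The same letters denote the associated bilinear forms. With free boundaries
the equation of motion is
\begin{equation}
\rho(\ddot u,\phi)+r(\dot u,\phi)+a(u,\phi)+(N,\eps[\phi])=0
\quad\hbox{for all }\phi\in H^2,
\label{eom}
\end{equation}
where $N=N(\eps)=-C\bar\eps^{\,2}+D|\eps|^2\eps$. Its linear part is isotropic.

The specimen is $\Omega=LP$, a fixed convex polygon $P$ enlarged by a factor
$L\ge1$. Near any of its points it coincides with a cone $\Gamma$, which is the
plane, a half--plane, or a wedge of angle $\theta<\pi$. On these domains the
embeddings $H^1\subset L^4\cap L^6$, Korn's inequality
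$\|u\|_{H^1}\lesssim\|u\|+\|e\|+\|\eps\|$, and the bound
$\|\nabla u\|^2\lesssim\|u\|\,\|u\|_{H^2}$ hold uniformly in $L$, by scaling.
Throughout, $\lesssim$ hides constants independent of $L$, of time, and of the
noise amplitude. We put $\tn u^2=\|u\|_{H^2}^2+\|\dot u\|^2$.

For prescribed $N\in L^2_{\rm loc}(L^2)$ and data in $H^2\times L^2$, the
standard theory of damped second--order equations \cite{BIW} gives a unique
solution of Eq.~(\ref{eom}) with $u\in C(H^2)$ and
$\dot u\in C(L^2)\cap L^2_{\rm loc}(H^1)$. Since $N(\eps)$ is locally Lipschitz
from $H^1$ to $L^2$, contraction solves the nonlinear problem for as long as
$\tn u$ stays bounded. On $\Omega$ the decrease of the total energy makes the
solution global. In this class the energy identities used below are justified
by mollifying in time.

Growth rates will be characterized variationally, as is done for viscous
Rayleigh--Taylor flow \cite{GT}. On a domain $\Lambda$ let
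\begin{equation}
Q_\sigma(u)=\rho\sigma^2\|u\|^2+\sigma r(u)+a(u),\qquad
\sigma_\Lambda=\inf\{\sigma>0:\ Q_\sigma\ge0\hbox{ on }H^2(\Lambda)\}.
\end{equation}
The rates of the plane, the half--plane and the wedge are called $\sigma_b$,
$\sigma_e$ and $\sigma(\theta)$. They are conveniently expressed through the
increasing function
\begin{equation}
\Sigma(K)=\frac{|B|}{\gamma_B+2\sqrt{\rho g_2}/K}.
\end{equation}

The initial condition is $u=\delta\xi$, $\dot u=0$. The two components of $\xi$
are independent copies of a centred stationary Gaussian field whose spectral
density obeys $(1+|k|)^{-m_0}\lesssim S(k)\lesssim(1+|k|)^{-7}$ for some $m_0$.
We consider weak noise in a large specimen,
\begin{equation}
\lambda=\ln(1/\delta)\to\infty,\qquad L/\lambda^2\to\infty,\qquad
(\ln L)/\lambda\to0 ,
\label{limit}
\end{equation}
for example $L=\lambda^3$. To observe the system, fix a point ${\bf x}_0$ of
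the closed polygon $P$ and put the origin at $L{\bf x}_0$. The window $W$ is
the part of $\Omega$ with $|{\bf x}|<R$. Here $R/L$ is fixed, and so small that
$\Omega$ coincides with its cone $\Gamma$ for $|{\bf x}|<3R$.

Our results are the following four statements. The last three concern the
nonlinear solution, and hold with probability tending to one in the limit
(\ref{limit}).

\medskip
(i) {\em The rates satisfy $\sigma_b<\sigma_e\le\sigma(\theta)$, with
\begin{equation}
\sigma_b=\frac{|B|}{\gamma_B+2\sqrt{\rho g_2}},\qquad
\sigma_e=\frac{|B|}{\gamma_B+\sqrt{\rho g_2}},
\label{rates}
\end{equation}
\begin{equation}
\Sigma\Big(\sqrt{2/5}\,\cot(\theta/2)\Big)\le\sigma(\theta)\le
\Sigma(2\pi/\theta).
\label{bounds}
\end{equation}
If $\theta\le120^\circ$, then $\sigma(\theta)>\sigma_e$, and the wedge has a
linear mode $e^{\sigma(\theta)t}\Phi$ with $0\ne\Phi\in H^2$.}

\medskip
(ii) {\em For each fixed $s$ with $0<s<1/\sigma_\Gamma$,
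\begin{equation}
\|\eps(s\lambda)\|_{L^2(W)}=\delta^{\,1-s\sigma_\Gamma+o(1)},
\label{amp}
\end{equation}
and the same expression bounds $\|\eps(t)\|_{H^1(W)}$ for all $t\le s\lambda$.}
The exponent tends to zero as the time approaches $\lambda/\sigma_\Gamma$,
which we call the onset time of the window.

\medskip
(iii) {\em Suppose that $P$ has an angle of at most $120^\circ$, and let
$\sigma_*$ be the largest of its corner rates. There are constants
$\eta,d>0$, independent of $\delta$ and $L$, and a time
$T=(1+o(1))\lambda/\sigma_*$, at which the $L^2$ norm of $\eps$ within distance
$d$ of the vertices is at least $\eta$.} By (ii), its norm at that time is at
most $\delta^{1-\sigma_e/\sigma_*+o(1)}$ in an edge window, and at most
$\delta^{1-\sigma_b/\sigma_*+o(1)}$ in an interior window.

\medskip
(iv) {\em Let $W$ be an interior or an edge window, let $\kappa>0$, and put
\begin{equation}
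k_b^2=\frac{|B|}{2g_2+\gamma_B\sqrt{g_2/\rho}},\qquad
q^2=\frac{|B|}{g_2+\gamma_B\sqrt{g_2/\rho}},
\end{equation}
\begin{equation}
F(y)=\frac2{\sqrt3}\,e^{-y/2}\sin\frac{\sqrt3\,y}2 .
\end{equation}
Up to a relative error in $L^2(W)$ bounded by a positive power of $\delta$, the
strain in Eq.~(\ref{amp}) is that of a field $v_1$ on $\Gamma$, of norm at most
$\delta^{1-s\sigma_\Gamma+o(1)}$, with the following structure. In the
interior, each Fourier component of $v_1$ has $|\,|k|-k_b|<\kappa$, and is
transverse to within a fraction $\kappa$. At an edge $y=0$, each Fourier
component in $x$ has $|k|<\kappa$, and its depth profile is within relative
$H^2$ distance $\kappa$ of a multiple of $(u_x,u_y)=(F'(qy),0)$.}

\medskip
The bulk wavenumber $k_b$ is that of Ref.~\cite{RG}, up to the normalization of
the coefficients. The edge pattern consists of layers parallel to the surface,
with shear strain proportional to $e^{-qy/2}\sin(\sqrt3\,qy/2+\pi/3)$.

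We begin with some properties of $Q_\sigma$. Every second derivative of $u$ is
a linear combination of first derivatives of the strains. Interpolation
therefore gives a constant $M$ such that
\begin{equation}
\|u\|_{H^2}^2\lesssim Q_\sigma(u)+M\|u\|^2 .
\label{gard}
\end{equation}
Also $Q_\sigma-Q_{\sigma'}\ge\rho(\sigma^2-\sigma'^2)\|u\|^2$ for
$\sigma>\sigma'$, so $Q_\sigma\gtrsim\|u\|^2_{H^2}$ on $\Gamma$ whenever
$\sigma>\sigma_\Gamma$. Choosing normalized fields with $Q_\sigma<0$ as
$\sigma\uparrow\sigma_\Gamma$ gives a sequence with
\begin{equation}
\|\phi_n\|=1,\qquad\|\phi_n\|_{H^2}\lesssim1,\qquad
Q_{\sigma_\Gamma}(\phi_n)\to0 .
\label{seq}
\end{equation}
In the plane, $Q_\sigma$ acts on a transverse wave as the multiplier
\begin{equation}
\rho\sigma^2-(|B|-\sigma\gamma_B)k^2+g_2k^4 ,
\label{bulk}
\end{equation}
and a longitudinal wave has the additional term
$(A+\sigma\gamma_A)k^2+g_1k^4$. At $\sigma=\Sigma(1)$ the expression
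(\ref{bulk}) equals $g_2(k^2-k_b^2)^2$, which identifies $\sigma_b$.

For the edge, take $\sigma=\Sigma(2)$. Then $|B|-\sigma\gamma_B=g_2q^2$ and
$\rho\sigma^2=g_2q^4$. With lengths measured in units of $1/q$, the form
$Q_\sigma$ is a positive multiple of
\begin{equation}
E(u)=\|\nabla\eps\|^2-\|\eps\|^2+\|u\|^2 ,
\end{equation}
plus nonnegative terms which vanish when $e=0$. On the half--plane $y>0$, let
$f(y)$ be the Fourier transform of $u$ in $x$ at wavenumber $k$. The transform
of $\eps$ is $ih$, where $h=f'+kf$, and the contribution to $E$ is
\[
E_k=\int_0^\infty\big(|h'|^2+(k^2-1)|h|^2+|f|^2\big)\,dy .
\]
For $|k|\ge1$ this is at least $\int|f|^2$. For $|k|<1$ we use the identity
\[
|h'|^2+(1-k^2)(|f|^2-|h|^2)=|h'+(1-k)(h+f)|^2-(1-k)\big(|h+f|^2\big)' ,
\]
which follows on substituting $f'=h-kf$. It gives
\begin{equation}
E_k=\int_0^\infty\!\big(k^2|f|^2+|h'+(1-k)(h+f)|^2\big)dy
+(1-k)|h(0)+f(0)|^2 .
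\label{sos}
\end{equation}
Hence $E\ge0$ whenever $u\in L^2$ and $\eps\in H^1$, and
$\sigma_e\le\Sigma(2)$. The case $k=0$, with its extremal $f=F'$, is the
classical proof of the Hardy--Littlewood inequality
$\|f'\|^2\le2\|f\|\,\|f''\|$ on a half--line \cite{HLP}.

To see that the bound is exact, note that $F''+F'+F=0$, $F(0)=0$ and
$F'(0)=1$. It follows that $F'''=F$ and that, on $(0,\infty)$,
\begin{equation}
\begin{gathered}
\int F=1,\qquad\int F'=0,\qquad\int F''=-1,\qquad\int FF'=0,\\
\int F^2=\int F'^2=-\int F'F''=\tfrac12,\qquad\int F''^2=1 .
\end{gathered}
\label{ints}
\end{equation}
A real stream function $\psi$ defines a field $u=-i\DD\psi$ with $e=0$, and we
write $E(\psi)$ for its energy. Take $\psi=\chi(x/n)F(y)$, where $\chi$ is a
smooth cutoff equal to one on $[-1,1]$ and zero outside $[-2,2]$. Then
$e_2=2\chi_xF'$ and $e_3=\chi F''-\chi_{xx}F$. Apart from terms whose integral
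is $O(1/n)$, the density of $E$ is
\begin{equation}
\chi^2(F'''^2-F''^2+F'^2)=-\chi^2(F^2)' .
\label{dens}
\end{equation}
Thus $E\to0$ as $n\to\infty$, while $\|u\|^2$ grows like $n$. For any
$\sigma<\Sigma(2)$ the form $Q_\sigma$ is eventually negative, and
Eq.~(\ref{rates}) is proved.

We turn to the wedge. Building trial fields from the surface waves of its
faces is the method of Kamotskii \cite{Kam}, extended by Zavorokhin and Nazarov
\cite{ZN}, for waves in ordinary elastic wedges. Let $x_j,y_j$ be the
coordinates along and normal to face $j=1,2$, and let
$\psi_j=\chi(x_j/n)F(y_j)$. The inward normals $n_j$ have scalar product
$c=-\cos\theta$. Integrating Eq.~(\ref{dens}) over $x_1>y_1\cot\theta$, and
using $\int(F^2)'=0$, gives
\begin{equation}
E(\psi_j)\to\cot\theta\int_0^\infty y\,(F^2)'\,dy=\frac{c}{2\sin\theta}.
\label{self}
\end{equation}
This is finite, so the preceding argument shows that
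$\sigma(\theta)\ge\sigma_e$. The inequality is strict as soon as one stream
function has $E<0$, and Eq.~(\ref{self}) settles $\theta<90^\circ$.

Larger angles require both faces. In the coordinates $y_1,y_2>0$ the area
element is $dy_1dy_2/\sin\theta$. Regarding the normals as complex numbers, we
have $\DD=n_1\partial_1+n_2\partial_2$. Define
\[
J_1={\rm Re}(\bar n_1\DD)=\partial_1+c\,\partial_2,\qquad
J_2={\rm Re}(\bar n_1^2\DD^2)
=\partial_1^2+2c\,\partial_1\partial_2+(2c^2-1)\partial_2^2 .
\]
If $\Psi$ and its derivatives are $O(e^{-y_2/2})$, dominated convergence gives
\begin{equation}
\sin\theta\;E(\psi_1,\Psi)\to\iint
\big[F'(y_1)J_1\Psi-F''(y_1)J_2\Psi+F(y_1)J_1J_2\Psi\big]dy_1dy_2 .
\label{cross}
\end{equation}
The limit for $\psi_2$ is obtained in the same way with $\Psi=F(y_2)$, and by
Eq.~(\ref{ints}) it equals $(2c^2-1)(c-1)$. Consequently
\begin{equation}
\sin\theta\;E(\psi_1-\psi_2)\to c-2(2c^2-1)(c-1)=(2c-1)(2+c-2c^2).
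\end{equation}
This is negative for $0\le c<\frac12$, that is, for
$90^\circ\le\theta<120^\circ$.

At $120^\circ$, the obtuse angle of the diamond, the limit is exactly zero, and
we add a multiple of $G=F(y_1)F'(y_2)-F'(y_1)F(y_2)$. The equation for $F$
gives
\[
\partial_1\partial_2G=G,\quad\partial_1^2G=\partial_2G,\quad
\partial_2^2G=\partial_1G,\quad G+\partial_1G+\partial_2G=0 .
\]
For $c=\frac12$, therefore, $J_2G=-\frac32\partial_1G$ and
$J_1J_2G=-\frac32(\partial_2G+\frac12G)$. The integrals of $G$, $\partial_1G$
and $\partial_2G$ over $y_2$ are $-F'$, $-F''$ and $-F$. The right side of
Eq.~(\ref{cross}) becomes
\[
\int_0^\infty\big[-F'(F''+\tfrac12F)-\tfrac32F''^2
+\tfrac32F(F+\tfrac12F')\big]dy=\tfrac12-\tfrac32+\tfrac34=-\tfrac14 .
\]
By reflection $E(\psi_2,G)=-E(\psi_1,G)$. Hence
$\sin\theta\,E(\psi_1-\psi_2+\alpha G)\to-\alpha+O(\alpha^2)$, which is
negative for small $\alpha>0$. All of these trial fields preserve area, which
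is why no condition on $A$, $g_1$ or $\gamma_A$ appears.

The bounds (\ref{bounds}) come from the quotient
$K(u)=\|\eps\|^2/(\|u\|\,\|\nabla\eps\|)$. We have
\[
\rho\sigma^2\|u\|^2+g_2\|\nabla\eps\|^2\ge
2\sigma\sqrt{\rho g_2}\,\|\eps\|^2/K(u),
\]
with equality after a suitable dilation about the apex. So
$\sigma(\theta)\le\Sigma(\sup K)$, while $\sigma(\theta)\ge\Sigma(K(u))$ for
every field with $e=0$. For the lower bound let $x$ run along the bisector and
take $\psi=\frac12y^2e^{-x}$. With weight $e^{-2x}$, the averages of $y^2$ and
$y^4$ over the wedge are $m=\frac12\tan^2(\theta/2)$ and $6m^2$. Thus
\[
\|u\|^2:\|\eps\|^2:\|\nabla\eps\|^2=
(m+\tfrac32m^2):(1+3m+\tfrac32m^2):(5+4m+\tfrac32m^2),
\]
and $K^2\ge1/(5m)$, as required.

For the upper bound let $\|\eps\|_{-1}=\sup(\eps,\phi)/\|\nabla\phi\|$, over
smooth $\phi$ supported compactly inside the domain. Such fields have
$\|\bar\DD\phi\|=\|\nabla\phi\|$, so by the Riesz theorem $\|\eps\|_{-1}$ is
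the least value of $\|u\|$ among solutions of $\DD u=\eps$. Positivity of $E$
and dilation now give $\|\eps\|^2\le2\|\eps\|_{-1}\|\nabla\eps\|$ on the
half--plane. Open the wedge into a half--plane by multiplying the polar angle
by $\tau=\pi/\theta$, carrying $\eps$ and $\phi$ along as scalars. This
multiplies $L^2$ products by $\tau$, and Dirichlet integrals by a factor
between $1/\tau$ and $\tau$. It therefore multiplies $\|\eps\|_{-1}$ by at most
$\tau^{3/2}$. It follows that $K\le2\tau$ on the wedge.

To obtain the corner mode we localize, as in the theory of surface and corner
superconductivity \cite{BF}. Take a smooth periodic partition
$\sum\chi_j^2=1$ of the plane, with supports in squares of side $\ell\ge1$.
Terms containing a derivative of $\chi_j$ are small, so
\begin{equation}
Q_\sigma(u)=\sum_jQ_\sigma(\chi_ju)+O(1/\ell)\,\|u\|_{H^2}^2 ,
\label{ims}
\end{equation}
and the same holds for $\|u\|^2_{H^2}$ itself. A square which meets two faces
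lies within $O(\ell)$ of a vertex, and we call it {\em near}. Every other piece
extends by zero to a plane or half--plane, and for $\sigma>\sigma_e$ it obeys
\begin{equation}
Q_\sigma(\chi_ju)\ge\rho(\sigma^2-\sigma_e^2)\|\chi_ju\|^2 .
\label{far}
\end{equation}
Apply this to the sequence (\ref{seq}) with $\sigma=\sigma(\theta)>\sigma_e$.
The near pieces have $Q_\sigma\ge0$, so the others carry a squared norm of only
$O(1/\ell)+o(1)$. By Rellich's theorem a subsequence has a nonzero weak limit
$\Phi$. The Cauchy--Schwarz inequality for $Q_\sigma$ gives
$Q_\sigma(\Phi,\phi)=0$ for all $\phi$, which completes the proof of (i).

The passage from rates to dynamics rests on a shifted energy. For $\sigma>0$
let $p=\dot u-\sigma u$ and
$H_\sigma=\frac12\rho\|p\|^2+\frac12Q_\sigma(u)$. Testing Eq.~(\ref{eom}) with
$p$ gives
\begin{align}
\dot H_\sigma&=2\sigma H_\sigma-2\rho\sigma\|p\|^2-r(p)-(N,\eps[p])\nonumber\\
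&\le2\sigma H_\sigma-2\rho\sigma\|p\|^2+\|N\|^2/4\gamma_B .
\label{shift}
\end{align}
We draw three consequences, writing $u^0$ for the linear solution with the same
initial data as $u$.

First, suppose that $Q_\sigma\gtrsim\|u\|_{H^2}^2$. Then $H_\sigma$ is
comparable to $\tn u^2$, and $\|N\|\lesssim\tn u^2$ while $\tn u\le1$. Put
$Y(t)=e^{\sigma t}\tn{u(0)}$, and note that
$\int_0^te^{2\sigma(t-t')}Y(t')^4dt'\lesssim Y(t)^4$. Integrating
Eq.~(\ref{shift}) for $u^0$ and for $u-u^0$, a continuity argument gives
\begin{equation}
\tn u+\tn{u^0}\lesssim Y,\qquad\tn{u-u^0}\lesssim Y^2 ,
\label{upper}
\end{equation}
for as long as $Y$ is below a fixed small constant.

Second, for a linear solution and any $\sigma>0$, the quantity
$e^{-2\sigma t}H_\sigma$ is nonincreasing. Its decrease controls the time
integral of $\|e^{-\sigma t}p\|^2$, and $e^{-\sigma t}p$ is the derivative of
$e^{-\sigma t}u$. Hence
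\begin{equation}
\|u(t)\|^2\le2e^{2\sigma t}\|u(0)\|^2+
\frac t{\rho\sigma}\big[e^{2\sigma t}H_\sigma(0)-H_\sigma(t)\big].
\label{margin}
\end{equation}
Together with Eq.~(\ref{gard}), this shows that
\begin{equation}
H_\sigma(t)\ge0\quad\hbox{implies}\quad
\tn{u(t)}^2\lesssim(1+t)\,e^{2\sigma t}\,\tn{u(0)}^2 .
\label{dich}
\end{equation}

Third, for $0<\sigma<\sigma_\Gamma$ there is a
$\phi\in C_c^\infty({\mathbb R}^2)$ whose linear solution $u_\phi$ on $\Gamma$,
released from rest, satisfies
\begin{equation}
\|\eps[u_\phi](t)\|\gtrsim e^{\sigma t}\quad\hbox{for all large }t .
\label{seed}
\end{equation}
Since $\frac12|B|\,\|\eps\|^2\ge-H_\sigma$, it suffices that $H_\sigma$ be
negative at one time. Suppose that this happens for no $\phi$. By
Eq.~(\ref{dich}), $U=\int_0^\infty e^{-\sigma_\Gamma t}u_\phi\,dt$ then
satisfies $\|U\|_{H^2}\lesssim\|\phi\|_{H^2}$. The Laplace transform of the
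linear equation gives
\[
\rho\sigma_\Gamma\|\phi\|^2+r(\phi)=Q_{\sigma_\Gamma}(U,\phi)
\lesssim\|\phi\|_{H^2}\,Q_{\sigma_\Gamma}(\phi)^{1/2}.
\]
By density the resulting inequality holds on $H^2(\Gamma)$, and this
contradicts Eq.~(\ref{seq}).

These facts determine the growth on the cone. Let $\omega$ be a smooth cutoff
with values in $[0,1]$, equal to one for $|{\bf x}|\le1$ and zero for
$|{\bf x}|\ge\sqrt2$. Let $v$ be the nonlinear solution on $\Gamma$ released
from $\delta\,\omega({\bf x}/2R)\,\xi$. By Markov's inequality we may assume
that the $H^2$ norm of $\xi$, on a disc of radius $O(L)$ containing both
$\Omega$ and this support, is at most $L^2$. Equation~(\ref{upper}), with
$\sigma\downarrow\sigma_\Gamma$, then gives for $t\le s\lambda$
\begin{equation}
\tn v+\tn{v^0}\le\delta^{1-s\sigma_\Gamma+o(1)},\qquad
\tn{v-v^0}\le\delta^{2(1-s\sigma_\Gamma)+o(1)} .
\label{vsmall}
\end{equation}
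In particular $\tn v\le1/L$.

We must now show that $u$ follows $v$ in the window, although $u$ may already
be large elsewhere. We use a weighted energy whose weight is adapted to the
available a priori bound, a device familiar from extended dissipative systems
\cite{Z}. Call a quantity {\em negligible} if it is smaller than every power
of $\delta$. The local potential exceeds $\frac18D|\eps|^4$ minus a constant,
so the decrease of the total energy gives
\begin{equation}
\|\dot u\|^2+\|\eps\|_{L^4}^4+\|\eps\|_{H^1}^2+\|\nabla e\|^2
+\int_0^tr(\dot u)\,dt'\lesssim L^2 .
\end{equation}
For $t\le s\lambda$, both $\tn u$ and $\int_0^t\|\dot u\|^2_{H^1}dt'$ are thus
bounded by powers of $L$. The same is true of $v$, by Eq.~(\ref{vsmall}) and
its energy identity. With a small constant $\mu_0$, set
\[
\mu=\mu_0L^{-1/2},\qquad
w=\omega\big({\bf x}/\sqrt2R\big)\,
\exp\big[-\mu R\,(1-\omega({\bf x}/R))\big].
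\]
Then $w=1$ on $W$, $w=0$ for $|{\bf x}|\ge2R$, and
$|\nabla w|+|\nabla^2w|\lesssim\mu w+e^{-\mu R}$. By Eq.~(\ref{limit}),
$\mu R/\lambda\to\infty$. Every term containing $e^{-\mu R}$ therefore has a
negligible time integral, and we omit such terms.

On $|{\bf x}|<2R$ put $z=u-v$, $\zeta=\eps[z]$ and $e=e[z]$, and define
\begin{align*}
{\cal E}&=\tfrac12\int w^2\big(\rho|\dot z|^2+e^2+|\zeta|^2+g_1|\nabla e|^2
+g_2|\nabla\zeta|^2+\tfrac12D|\zeta|^4\big),\\
{\cal F}&=\int w^2\big(\gamma_A\dot e^2+\gamma_B|\dot\zeta|^2\big).
\end{align*}
Korn's inequality gives $\|w\dot z\|_{H^1}^2\lesssim{\cal E}+{\cal F}$, and we
also have $\|w\zeta\|_{H^1}^2+\|w\zeta^2\|^2\lesssim{\cal E}$. The difference
of the nonlinear stresses is $D|\zeta|^2\zeta+N_1$, where
\[
|N_1|\lesssim|\zeta|^2+|\zeta|\,|\eps[v]|\,\big(1+|\eps[v]|+|\zeta|\big).
\]
Since $\|\zeta\|_{L^6}\lesssim L$ and $\|\eps[v]\|_{H^1}\lesssim1/L$,
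H\"older's inequality gives $\|wN_1\|^2\lesssim{\cal E}$.

Subtract the two equations of motion and test with $w^2\dot z$. The terms in
which $w$ is not differentiated are
\[
\dot{\cal E}+{\cal F}+(A-1)(we,w\dot e)+\big((B-1)w\zeta+wN_1,w\dot\zeta\big).
\]
All the other terms are $O(\mu)({\cal E}+{\cal F})$, except for the flux of the
cubic stress. That flux is at most a constant times
\[
\mu\int w^2|\zeta|^3|\dot z|\le
\mu\,\|\zeta\|_{L^4}\|w\zeta^2\|\,\|w\dot z\|_{L^4}
\lesssim\mu_0({\cal E}+{\cal F}).
\]
Altogether,
\begin{equation}
\dot{\cal E}+{\cal F}\lesssim({\cal E}{\cal F})^{1/2}
+\mu_0({\cal E}+{\cal F}).
\end{equation}
For small $\mu_0$ the dissipation is absorbed on the left, leaving
$\dot{\cal E}\lesssim{\cal E}$ apart from the omitted terms. Initially
${\cal E}=0$, and amplification by $e^{O(\lambda)}$ leaves a negligible
quantity negligible. Thus $\|\eps[u]-\eps[v]\|_{H^1(W)}$ is negligible for
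$t\le s\lambda$. With Eq.~(\ref{vsmall}), this proves the upper bound in (ii).

For the lower bound, fix $\sigma<\sigma_\Gamma$ and take $\phi$ from
Eq.~(\ref{seed}). Repeat the weighted estimate for $z=u_\phi$, without the
nonlinear terms, using a weight of the same kind which is zero for
$|{\bf x}|<R/2$ and one for $|{\bf x}|>R$. The a priori bounds are now
$e^{O(\lambda)}$, which is enough. So the strain of $u_\phi$ is negligible
outside $W$, and Eq.~(\ref{seed}) holds in $L^2(W)$ at $t=s\lambda$.

Because $\int|\hat\phi|^2/S<\infty$, the noise can be written as
$\xi=X\phi+\xi'$, where $X$ is a nondegenerate Gaussian variable independent of
$\xi'$. Given $\xi'$, the values of $X$ for which
\[
\|\eps[v^0](s\lambda)\|_{L^2(W)}\le
\frac\delta\lambda\,\|\eps[u_\phi](s\lambda)\|_{L^2(W)}
\]
form a set of diameter at most $2/\lambda$, by the triangle inequality. This
event has probability $O(1/\lambda)$. Letting $\sigma\uparrow\sigma_\Gamma$
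gives the lower bound (\ref{amp}) for $v^0$. The differences between $v^0$, $v$
and $u$ are smaller by a power of $\delta$, and (ii) follows.

Statement (iii) requires following the solution up to an amplitude independent
of $\delta$. For this we work on all of $\Omega$. For $\sigma>\sigma_*$,
Eq.~(\ref{ims}) with a large fixed $\ell$ gives
$Q_\sigma\gtrsim\|u\|_{H^2}^2$, uniformly in large $L$. Choose
\[
\sigma_e<\sigma_0<\sigma_1<\sigma_*<\sigma_2
\]
with $\sigma_2-\sigma_0$ small. Whenever $H_\sigma<0$ for some
$\sigma\in[\sigma_0,\sigma_1]$, Eq.~(\ref{gard}) gives $\tn u\lesssim\|u\|$,
and
\[
\rho\|p\|^2<Q_{\sigma_2}(u)-Q_\sigma(u)\lesssim(\sigma_2-\sigma_0)\|u\|^2 .
\]
At such times, therefore,
\begin{equation}
\|p\|\le\tfrac12\sigma\|u\|,\qquad
\frac d{dt}\|u\|^2\ge\sigma_0\|u\|^2 .
\label{grow}
\end{equation}

Let $t_1=s\lambda$ with $0<s<1/\sigma_*$. By Eq.~(\ref{upper}), and by (ii) at
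the fastest vertex, both $\tn u$ and $\tn{u^0}$ equal
$\delta^{1-s\sigma_*+o(1)}$ at time $t_1$, while
$\tn{u-u^0}\le\delta^{2(1-s\sigma_*)+o(1)}$. Equation~(\ref{dich}) forces
$H_{\sigma_1}<0$ for $u^0$, and Eq.~(\ref{margin}) improves this to
$-H_{\sigma_1}\gtrsim\tn{u^0}^2/\lambda$. This margin exceeds the nonlinear
correction, so $H_{\sigma_1}(t_1)<0$ for $u$ as well.

From then on we let the shift drift slowly, in the spirit of
logarithmic--convexity arguments \cite{AN}:
\[
\sigma(t)=\sigma_1-\beta\int_{t_1}^t\|u\|^2dt' .
\]
While $H_{\sigma(t)}<0$, $\sigma(t)\ge\sigma_0$ and $\|u\|\le1$, we have
$\|N\|^2\lesssim\|u\|^4$ and
\[
\partial_\sigma H_\sigma=\rho\sigma\|u\|^2-\rho(u,p)+\tfrac12r(u)
\ge\tfrac12\rho\sigma_0\|u\|^2 .
\]
For a large constant $\beta$, the drift outweighs the last term of
Eq.~(\ref{shift}). Then $dH_{\sigma(t)}/dt\le2\sigma H_{\sigma(t)}$, and the
energy stays negative. Choose $\eta_0\le1$ with
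$\beta\eta_0^2/\sigma_0<\sigma_1-\sigma_0$. By Eq.~(\ref{grow}), $\sigma(t)$
cannot reach $\sigma_0$ before the first time $T$ at which $\|u\|=\eta_0$, and
\[
0\le T-s\lambda\le(2/\sigma_0)\big(1-s\sigma_*+o(1)\big)\lambda .
\]
Since $\eta_0$ does not depend on $s$, we obtain
$T=(1+o(1))\lambda/\sigma_*$.

At time $T$ we have $Q_{\sigma_0}(u)<0$. In Eq.~(\ref{ims}) use
Eq.~(\ref{far}) for the distant pieces, and
$Q_{\sigma_0}(\phi)\ge\rho\sigma_0^2\|\phi\|^2-|B|\,\|\eps[\phi]\|^2$ for the
near ones. The result is
\begin{equation}
|B|\int_{\rm near}|\eps|^2\ge
\big[\rho(\sigma_0^2-\sigma_e^2)-O(1/\ell)\big]\eta_0^2 .
\end{equation}
Fixing $\ell$ large proves (iii).

It remains to identify the selected patterns. The linear equation decouples
under Fourier transformation, in both variables on the plane and in $x$ on the
half--plane. Fix $\sigma<\sigma_\Gamma$ and split $v^0=v_1+v_2$, where $v_1$
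contains the wavenumbers whose contribution to $H_\sigma(s\lambda)$ is
negative. Then $v_2$ is a linear solution with $H_\sigma(s\lambda)\ge0$, so
Eq.~(\ref{dich}) gives $\tn{v_2}\le\delta^{1-s\sigma+o(1)}$. This is smaller
than the amplitude (\ref{amp}) by a power of $\delta$. Hence $v_1$ accounts for
the strain of $u$ in $W$, and each of its components has $Q_\sigma<0$.

Consider any normalized components with $Q_\sigma<0$, and let
$\sigma\uparrow\sigma_\Gamma$. By Eq.~(\ref{gard}) their wavenumbers and $H^2$
norms stay bounded, so $Q_{\sigma_\Gamma}\to0$. In the plane,
Eq.~(\ref{bulk}) and the additional longitudinal term show that $|k|\to k_b$
and that the longitudinal part tends to zero. On the half--plane, in units of
$1/q$, apply Eq.~(\ref{sos}) to $f=\hat u_x\pm i\hat u_y$ at wavenumbers
$\pm k$. It yields
\[
k\to0,\qquad\|f''+f'+f\|\to0,\qquad f'(0)+f(0)\to0 .
\]
Thus $f-f(0)F'$ solves a damped oscillator equation whose forcing and initial
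data tend to zero, and it tends to zero in $H^2$. Finally the term
$g_1\|\nabla e\|^2$ forces $\hat u_y''\to0$, which removes the normal
component. Taking $\sigma$ close enough to $\sigma_\Gamma$ proves (iv).

For a diamond with angles of $60^\circ$ and $120^\circ$, these results place
the onset at all four corners before that at the edges, and the onset at the
edges before that in the interior. The edge onset time is shorter than the
interior one by
\begin{equation}
\frac\lambda{\sigma_b}-\frac\lambda{\sigma_e}
=\frac{\sqrt{\rho g_2}}{|B|}\,\ln\frac1\delta .
\end{equation}
This lead is independent of both viscosities and of the dilational constants,
and it vanishes with the density. By Eq.~(\ref{bounds}), the rate at a very
sharp tip approaches $|B|/\gamma_B$, the rate without inertia. This makes
precise the inertial part of the explanation proposed in Ref.~\cite{RG}.

The nonlinear statements are asymptotic in the sense of Eq.~(\ref{limit}), and
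describe the onset of the transformation for $B<0$, not the later coarsening.
We have not decided whether $\sigma(\theta)>\sigma_e$ between $120^\circ$ and
$180^\circ$, nor whether the acute corners of the diamond always precede the
obtuse ones.

\end{document}
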